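\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]

\numberwithin{equation}{section}

\begin{document}

\title[Cutting into cubes proves the isoperimetric inequality in cones]
{Cutting into cubes proves the weighted isoperimetric inequality in convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the sharp isoperimetric inequality
of Cabr\'e, Ros-Oton, and Serra for homogeneous weights in convex cones.
The domain is cut along a cubical grid, and the ball is cut by parallel
hyperplanes into pieces with the same weighted volumes.
This reduces the inequality to an estimate in a single cube, which follows from
the divergence theorem and the arithmetic-geometric mean inequality.

\vskip 0.5\baselineskip

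\noindent{\sc R\'esum\'e.}
Nous donnons une preuve courte et autonome de l'in\'egalit\'e
isop\'erim\'etrique optimale de Cabr\'e, Ros-Oton et Serra pour des poids
homog\`enes dans des c\^ones convexes.
On d\'ecoupe le domaine suivant une grille cubique, et la boule, par des
hyperplans parall\`eles, en morceaux de m\^emes volumes pond\'er\'es.
On se ram\`ene ainsi \`a une estimation dans un seul cube, qui r\'esulte du
th\'eor\`eme de la divergence et de l'in\'egalit\'e
arithm\'etico-g\'eom\'etrique.
\end{abstract}

\maketitle

\section{Introduction}

This note contains an elementary proof of a theorem of Cabr\'e, Ros-Oton, and
Serra \cite{CRS1,CRS2} on the isoperimetric problem with a density.
They found a large class of nonradial weights in convex cones for which the
problem is solved by the balls centered at the vertex.
The case of a constant weight is due to Lions and Pacella \cite{LP}.

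Throughout, $\Sigma\subset\mathbb R^n$ is an open convex cone with vertex at the
origin, $B_1$ is the open unit ball centered at the origin, and $\sigma$ is the
$(n-1)$-dimensional Hausdorff measure.
For a weight $w$ and a set $\Omega\subset\Sigma$ we write
\[
m(\Omega)=\int_\Omega w\,dx
\qquad\textrm{and}\qquad
P_\Sigma(\Omega)=\int_{\Sigma\cap\partial\Omega}w\,d\sigma .
\]

\begin{thm}[\cite{CRS1,CRS2}]\label{main}
Assume that $w\in C(\overline\Sigma)$ is positive in $\Sigma$ and homogeneous of
degree $\alpha\geq0$. If $\alpha>0$, assume also that $w^{1/\alpha}$ is concave.
Set $D=n+\alpha$.
Then all Lipschitz domains $\Omega\subset\Sigma$ of finite weighted volume
satisfy
\begin{equation}\label{iso}
\frac{P_\Sigma(\Omega)}{m(\Omega)^{\frac{D-1}{D}}}\geq
\frac{P_\Sigma(\Sigma\cap B_1)}{m(\Sigma\cap B_1)^{\frac{D-1}{D}}}.
\end{equation}
\end{thm}

Here $\Omega$ may be unbounded and may touch $\partial\Sigma$, and $w$ need not
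vanish on $\partial\Sigma$.
The hypothesis $w\in C^{1,\gamma}(\Sigma)$ made in \cite{CRS1} will not be
needed, as was already the case in \cite{CRS2}.
The cases of equality, which we do not discuss, are determined in \cite{CGPRS}.

There are three main approaches to Theorem~\ref{main} in the literature.
The original one applies the ABP method to a Neumann problem. It relies on
elliptic existence and regularity theory and on an approximation of $\Omega$ by
smooth domains.
The second one uses Brenier's optimal transport map and the Monge--Amp\`ere
equation that it satisfies; see \cite{BGK,BDK}, and \cite{FI,I} for constant and
for concave weights.
The third and shortest is that of Milman and Rotem \cite{MR}, who report that
Nguyen noticed it independently.
They deduce the result from the Borell--Brascamp--Lieb extension \cite{B,BL} of
the Brunn--Minkowski inequality, which then carries the difficulty.
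Their conclusion is a bound for the Minkowski content, and to reach \eqref{iso}
one must also compare this content with the surface integral $P_\Sigma(\Omega)$.

The proof below needs none of these results.
It solves no equation, computes no Jacobian, forms no Minkowski sum of sets to
be measured, and works with the surface integral over the given domain from
start to finish.
For $w\equiv1$ the idea is as follows.
Let $H$ be the support function of an arbitrary set with the same volume as a
cube $Q$ of side $h$, and let $\ell_1,\dots,\ell_n$ be the widths of this set in
the directions of the edges of $Q$.
Since $\ell_1\cdots\ell_n\geq h^n$, we have
\[
\int_{\partial Q}H(\nu)\,d\sigma=h^{n-1}(\ell_1+\cdots+\ell_n)\geq n|Q|.
\]
We assign a piece of $\Sigma\cap B_1$ to each cube of a fine grid, in such a way
that neighboring cubes receive pieces lying in the same order.
When the inequalities are added, the contribution of each interior face is
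nonpositive, and what remains is at most the perimeter of $\Omega$.

Several ingredients come from earlier work.
Cutting two sets by parallel hyperplanes into parts of proportional volumes is
the device of Hadwiger and Ohmann \cite{HO} in their proof of the
Brunn--Minkowski inequality.
Cutting one coordinate after another is a discrete form of Knothe's construction
\cite{K}, and our argument can be regarded as a piecewise constant version of
Gromov's proof \cite{G} of the classical isoperimetric inequality.
The estimate of a cell by the box around it appears in discrete versions of the
ABP method; see \cite{H} and \cite{PG}, where the relation with semidiscrete
transport is explained.
Inequality \eqref{conc} below, and the use of a support function to discard
$\partial\Sigma$, are taken from \cite{CRS1,CRS2}.
What we have not found elsewhere is the application of the cuts directly to the
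perimeter, with the resulting reduction to one cube.

\section{The proof}

Let $K=\Sigma\cap B_1$.
Integration in polar coordinates gives $P_\Sigma(K)=D\,m(K)$.
Since the quotient in \eqref{iso} is invariant under dilations, we may assume
that $m(\Omega)=m(K)$, and we must show that
\begin{equation}\label{goal}
P_\Sigma(\Omega)\geq D\,m(\Omega).
\end{equation}

If $\alpha>0$, the function $g=w^{1/\alpha}$ is concave and homogeneous of
degree one.
Hence $g$ and $w$ are locally Lipschitz in $\Sigma$, and
$g(x+tp)\geq g(x)+tg(p)$ for $x,p\in\Sigma$ and $t>0$.
Differentiating at $t=0$, we get
\begin{equation}\label{conc}
p\cdot\nabla w(x)\geq\alpha\,w(x)\left(\frac{w(p)}{w(x)}\right)^{1/\alpha}\geq0
\quad\textrm{for all }p\in\Sigma\textrm{ and a.e. }x\in\Sigma.
\end{equation}
If $\alpha=0$, continuity at the origin forces $w$ to be constant. In this case
every term with a factor $\alpha$, here and below, is to be read as zero.

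\medskip

We begin by cutting $\Omega$ and $K$.
Given $h>0$, let $G$ be the union of the hyperplanes $\{x_i=a_i+kh\}$, where
$1\leq i\leq n$ and $k\in\mathbb Z$. We choose $a\in[0,h]^n$ so that
\begin{equation}\label{grid}
\sigma(G\cap\partial\Omega)=0
\qquad\textrm{and}\qquad
\int_{G\cap\Omega}w\,d\sigma<\infty .
\end{equation}
By Fubini's theorem almost every $a$ will do, since $|\partial\Omega|=0$ and
$m(\Omega)<\infty$.

Suppose that $A$ and $A'$ are open subsets of $\Sigma$ with
$m(A)=m(A')<\infty$, and fix a direction $e_i$.
By the intermediate value theorem, for each $t\in\mathbb R$ there is a smallest
$s(t)\in[-\infty,\infty]$ such that
$m(A'\cap\{x_i<s(t)\})=m(A\cap\{x_i<t\})$.
The function $s$ is nondecreasing, and thus the pair $(A,A')$ splits into pairs
of slices of equal weighted volume,
\[
A\cap\{t<x_i<t+h\}\quad\textrm{and}\quad A'\cap\{s(t)<x_i<s(t+h)\},
\qquad t\in a_i+h\mathbb Z .
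\]
Split $(\Omega,K)$ in this way in the direction $e_1$, then split each of the
resulting pairs in the direction $e_2$, and so on.
After $n$ rounds, each open cube $Q$ of the grid has been assigned an open set
$K_Q\subset K$ with
\begin{equation}\label{mass}
m(K_Q)=m(\Omega\cap Q).
\end{equation}

From now on we consider only the cubes that meet $\Omega$. For these, $K_Q$ is
nonempty, and we define
\[
H_Q(\xi)=\sup_{p\in K_Q}p\cdot\xi
\qquad\textrm{and}\qquad
S_Q=\int_{\partial(\Omega\cap Q)}H_Q(\nu)\,w\,d\sigma ,
\]
where $\nu$ is the outer unit normal.
By \eqref{grid}, $\partial(\Omega\cap Q)$ is the union of $Q\cap\partial\Omega$,
$\Omega\cap\partial Q$, and a $\sigma$-null set.
Two neighboring cubes $Q$ and $Q'=Q+he_i$ stay together during the first $i-1$
rounds and are separated in round $i$.
Hence $K_Q\subset\{x_i<s\}$ and $K_{Q'}\subset\{x_i>s\}$ for some $s$, which
gives
\begin{equation}\label{order}
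H_Q(e_i)+H_{Q'}(-e_i)\leq0 .
\end{equation}

\medskip

Next we bound $S_Q$ from below.
Take a point $p\in K_Q$ at which $w$ is at least its mean value over $K_Q$.
For $\varepsilon>0$, the field $w(x+\varepsilon p)\,p$ is locally Lipschitz in a
neighborhood of $\overline\Sigma$.
The divergence theorem\footnote{The set $\Omega\cap Q$ need not be Lipschitz.
To obtain the divergence theorem there, apply the one in $\Omega$ to the field
multiplied by $\min\{1,\operatorname{dist}(x,\mathbb R^n\setminus Q)/\delta\}$,
and let $\delta\to0$.
The gradient of this cutoff produces the integral over $\Omega\cap\partial Q$,
since by \eqref{grid} the characteristic function of $\Omega$ is continuous at
$\sigma$-a.e.\ point of $\partial Q$.}
and \eqref{conc} yield
\begin{equation}\label{pos}
S_Q\geq\int_{\partial(\Omega\cap Q)}(p\cdot\nu)\,w\,d\sigma
=\lim_{\varepsilon\downarrow0}\int_{\Omega\cap Q}
p\cdot\nabla w(x+\varepsilon p)\,dx\geq0 .
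\end{equation}

When $\overline Q\subset\Omega$ we can say more.
Let $w_Q=\min_{\overline Q}w$, and let $\ell_i=H_Q(e_i)+H_Q(-e_i)$ be the width
of $K_Q$ in the direction $e_i$.
Since $K_Q$ lies in a box with sides $\ell_1,\dots,\ell_n$, the choice of $p$
and \eqref{mass} give
\begin{equation}\label{box}
w(p)\,\ell_1\cdots\ell_n\geq m(K_Q)=m(Q)\geq w_Q\,h^n .
\end{equation}
The function $H_Q(\nu)-p\cdot\nu$ is nonnegative on $\partial Q$, and its values
on the two faces orthogonal to $e_i$ add up to $\ell_i$. Therefore
\begin{equation}\label{cube}
\begin{split}
S_Q&=\int_Q p\cdot\nabla w\,dx
+\int_{\partial Q}\bigl(H_Q(\nu)-p\cdot\nu\bigr)\,w\,d\sigma\\
&\geq w_Q\int_Q\left\{\alpha\left(\frac{w(p)}{w(x)}\right)^{1/\alpha}
+\frac{\ell_1}{h}+\cdots+\frac{\ell_n}{h}\right\}dx\\
&\geq D\,w_Q\int_Q
\left(\frac{w(p)\,\ell_1\cdots\ell_n}{w(x)\,h^n}\right)^{1/D}dx
\ \geq\ D\,w_Q\int_Q\left(\frac{w_Q}{w(x)}\right)^{1/D}dx .
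\end{split}
\end{equation}
The four steps are the divergence theorem in $Q$, inequality \eqref{conc}, the
arithmetic-geometric mean inequality with weights $\alpha/D,1/D,\dots,1/D$, and
\eqref{box}.

\medskip

We now add over all the cubes.
On $\Sigma\cap\partial\Omega$ we have $H_Q(\nu)\leq1$, because $K_Q\subset B_1$.
At each point $x\in\partial\Sigma\cap\partial\Omega$ where $\partial\Omega$ is
differentiable we have $H_Q(\nu)\leq0$.
Indeed, if $q\cdot\nu(x)>0$ for some $q\in\Sigma$, then
$x-tq\in\Omega\subset\Sigma$ for small $t>0$, and $x=(x-tq)+tq$ would belong to
the open convex cone $\Sigma$.
Thus,
\[
S_Q\leq\int_{Q\cap\Sigma\cap\partial\Omega}w\,d\sigma
+\int_{\Omega\cap\partial Q}H_Q(\nu)\,w\,d\sigma .
\]
The sum over $Q$ of the last integrals converges absolutely by \eqref{grid}, so
we may group its terms by faces.
A face $F$ that meets $\Omega$ is shared by two cubes $Q$ and $Q'=Q+he_i$, both
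of which meet $\Omega$. It contributes
$\bigl(H_Q(e_i)+H_{Q'}(-e_i)\bigr)\int_{\Omega\cap F}w\,d\sigma$,
and this is nonpositive by \eqref{order}. It follows that
\begin{equation}\label{sum}
\sum_Q S_Q\leq P_\Sigma(\Omega).
\end{equation}

To conclude, let $w_h$ be the function equal to $w_Q$ in each cube with
$\overline Q\subset\Omega$, and to zero elsewhere.
Using \eqref{cube} for these cubes and \eqref{pos} for the others, we obtain
from \eqref{sum}
\[
P_\Sigma(\Omega)\geq D\int_\Omega w_h\left(\frac{w_h}{w}\right)^{1/D}dx .
\]
Let $h\to0$ along a sequence.
Since $\Omega$ is open and $w$ is continuous, $w_h\to w$ almost everywhere in
$\Omega$, and Fatou's lemma gives \eqref{goal}.
\qed

\medskip

The same argument covers anisotropic perimeters, as in \cite{CRS2}.
Let $W$ be a bounded open convex set containing the origin, with support
function $H$.
Taking $K=\Sigma\cap W$, and replacing the bound $H_Q(\nu)\leq1$ by
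$H_Q(\nu)\leq H(\nu)$, we find
\[
\int_{\Sigma\cap\partial\Omega}H(\nu)\,w\,d\sigma\geq
D\,m(\Sigma\cap W)^{\frac1D}\,m(\Omega)^{\frac{D-1}{D}} .
\]

\end{document}
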